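\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\title{Handel's fixed point theorem by a direct index computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\omega}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\inte}{Int}
\DeclareMathOperator{\diam}{diam}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Handel showed that an orientation preserving homeomorphism of the disk has an
interior fixed point when some of its orbits form an oriented cycle of links at
infinity. Le Calvez obtained a simple closed curve of index 1, and Xavier
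extended the fixed point theorem to all polygons of non-zero index. Their proofs
rest on maximal free brick decompositions. We give a short proof of Xavier's
theorem, including the curve of index 1, which uses only Franks' lemma and
elementary plane topology. We draw one path along each orbit and compute the
index of a closed curve made of pieces of these paths.
\end{abstract}

\section{Introduction}

Handel's fixed point theorem \cite{handel} detects a fixed point of an
orientation preserving homeomorphism $f$ of $\D=\{z\in\C:|z|<1\}$ from the limits
of finitely many orbits. Call a pair $(\alpha,\om)$ of distinct points of
$S^1=\partial\D$ a {\it link}, and say that $f$ {\it realizes} the links
$(\alpha_i,\om_i)$, $i\in\Z/n\Z$, if there are points $z_i\in\D$ with
$$\lim_{k\to-\infty}f^k(z_i)=\alpha_i,\qquad \lim_{k\to+\infty}f^k(z_i)=\om_i .$$
Handel proved that $f$ has a fixed point in $\D$ if it extends to the closed disk
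and realizes $n\geq 3$ links with the following order property:
\begin{itemize}
\item[$(*)$] the $2n$ ends are distinct, and their counterclockwise order on
$S^1$ is
$$\alpha_1,\ \om_0,\ \alpha_2,\ \om_1,\ \ldots,\ \alpha_{0},\ \om_{n-1}.$$
\end{itemize}
Le Calvez \cite{lc06} showed that it suffices for $f$ to extend to these $2n$
points, and that there is even a simple closed curve of index 1.

Xavier \cite{x1} simplified his proof and allowed other orders, described by
polygons. Consider a compact convex polygon $P\subset\D$ whose sides $e_i$,
$i\in\Z/n\Z$, are numbered counterclockwise and oriented arbitrarily. Put
$\delta_i=0$ if $P$ is on the same side (left or right) of $e_{i-1}$ and of
$e_i$, and $\delta_i=1$ if it is not. The {\it index} of $P$ is
$$i(P)=1-\frac12\sum_{i\in\Z/n\Z}\delta_i .$$
The oriented line $\Delta_i$ that carries $e_i$ enters $\D$ at a point $\alpha_i$
and leaves it at a point $\om_i$. One says that $f$ {\it realizes} $P$ if it
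realizes the links $(\alpha_i,\om_i)$. Our purpose is to give a simpler proof of
her result.

\begin{teo}[\cite{x1}]\label{main}
Let $P\subset\D$ be a compact convex polygon with oriented sides, for which the
$2n$ points $\alpha_i,\om_i$ are distinct. Let $f$ be an orientation preserving
homeomorphism of $\D$ that realizes $P$ and extends to a homeomorphism of
$\D\cup\{\alpha_i,\om_i:i\in\Z/n\Z\}$.
\begin{enumerate}
\item If $i(P)\neq0$, then $f$ has a fixed point in $\D$.
\item If $i(P)=1$, then some simple closed curve in $\D$ has index $1$.
\end{enumerate}
\end{teo}

Handel's argument uses homotopy Brouwer theory. The proofs in \cite{lc06,x1,x2},
and Le Calvez's later Morse theoretical proof of the case $(*)$ in \cite{lc21},
share another plan. They construct small translation arcs near the ends of the
orbits, fit them into a maximal free brick decomposition \cite{sauzet}, and study
the attractors and repellers of that decomposition. In the case $(*)$, a fixed
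point can also be obtained from the foliated version of Brouwer's translation
theorem \cite[Section 8]{lc21}.

We keep only the first step of this plan. The small arcs give a path from
$\alpha_i$ to $\om_i$ through each orbit. At a point $p$ of this path, the vector
$f(p)-p$ can be deformed into $\om_i-\alpha_i$ without vanishing: its tail slides
back along the path, and its head slides forward along the image of the path.
Where two paths meet, Franks' lemma lets the tail follow one of them and the head
the other, and this allows us to compare the two deformations. It follows that a
closed curve running along the $n$ paths in turn has index exactly $i(P)$. This
proves the first assertion for all polygons at once. For the second, we reduce to
three paths and observe that the curve can then be chosen simple and
counterclockwise.

Section \ref{prel} is not new in substance, although we prove everything in it
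except Franks' lemma and standard plane topology. Lemma \ref{comp} is a local form
of a theorem of Brown and Kister \cite{bk}, and Lemma \ref{arc} is classical.
Proposition \ref{small} and the paths built from it are variants of constructions
of Le Calvez (\cite[Proposition 3.1]{lc06}, \cite[Section 5]{lc21}; see also
\cite{x1}). We order the small arcs as bricks are ordered in those papers. Sliding
the two ends of a vector separately is Hopf's device for the Umlaufsatz
\cite{hopf}. The winding of $f(p)-p$ between two orbits of a fixed point free
homeomorphism has been studied by Le Roux \cite{leroux} and Schuback
\cite{schuback}. Lemma \ref{splice} is Franks' perturbation, which Xavier also
uses to join two orbits. The new steps are the comparison of angles (Lemmas
\ref{switch} and \ref{angle}) and the choice of the simple curve (Lemma
\ref{triangle}).

\section{Preliminaries}\label{prel}

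\subsection{Curves and cycles of links}

An {\it arc} is an injective path, or its image. Besides the Jordan--Schoenflies
theorem, we use the following standard facts. The image of a path with distinct
ends contains an arc with the same ends. Two paths in a closed disk meet if their
ends alternate on its boundary. A locally finite family of pairwise disjoint
compact arcs (or points) of $\D$ can be {\it thickened}: they have arbitrarily
thin, pairwise disjoint neighbourhoods which are open disks. In an open disk, a
compactly supported isotopy can move any point to any other.

The {\it index} of a closed curve $C$ in $\D\setminus\fix(f)$ is the winding
number of $t\mapsto f(C(t))-C(t)$ around $0$. When we speak of a simple closed
curve of index 1, the curve is oriented counterclockwise. If $f$ has no fixed
point, all closed curves have index $0$.

If $u,v$ are non-zero vectors that do not point in opposite directions,
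$\angle(u,v)\in(-\pi,\pi)$ is the oriented angle from $u$ to $v$. Two links
{\it cross} if their four ends are distinct and alternate on $S^1$. A {\it cycle
of links} is a family $\LL=((\alpha_i,\om_i))_{i\in\Z/n\Z}$ of $n\geq3$ distinct
links, each of which crosses the next. Families satisfying $(*)$ are examples. We
write
$$d_i=\om_i-\alpha_i,\qquad
i(\LL)=\frac1{2\pi}\sum_{i\in\Z/n\Z}\angle(d_{i-1},d_i)\in\Z .$$
We call $f$ {\it admissible} for $\LL$ if it is an orientation preserving
homeomorphism of $\D$ that realizes $\LL$ and extends continuously to the points
$\alpha_i,\om_i$. The extension fixes these points, since they are limits of
orbits.

\subsection{Brouwer theory background}

Let $f$ be an orientation preserving homeomorphism of $\D$. A set $X$ is
{\it free} when $f(X)\cap X=\emptyset$. We quote a single dynamical result.

\begin{prop}[Franks' lemma \cite{franks}; see also {\cite[Section 2]{lc21}}]
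Let $(U_k)_{k\in\Z/r\Z}$, $r\geq1$, be pairwise disjoint free open disks. Suppose
that for each $k$ there is $m_k\geq1$ with
$f^{m_k}(U_k)\cap U_{k+1}\neq\emptyset$. Then $f$ has a simple closed curve of
index $1$.
\end{prop}

The next two lemmas produce a translation arc inside a prescribed open set. In
both, $V\subset\D$ is a connected open set which is not free.

\begin{lema}\label{comp}
No connected component of $V\setminus\fix(f)$ is free.
\end{lema}

\begin{proof}
Suppose that a component $W$ is free. Then $W\neq V$, so there is a point
$p\in V\cap\partial W$. All points of $V\cap\partial W$ are fixed. Hence the map
$g$ equal to $f$ on $W$ and to the identity on $V\setminus W$ is continuous, and
$g^{-1}(p)=\{p\}$. If $B\subset V$ is a closed round disk centred at $p$, the
degree of $g|_B$ is the same over all points near $p$.

Take $q\in W$ near $p$. It has no preimage under $g$, so the degree over $q$ is
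$0$. The point $f(q)$ has exactly two preimages, $q$ and $f(q)$. Near the first
$g=f$, and near the second $g$ is the identity, because $f(W)$ is open and misses
$W$. So the degree over $f(q)$ is $2$, a contradiction.
\end{proof}

\begin{lema}\label{arc}
Every $z\in V\setminus\fix(f)$ is an interior point of an arc in $V$ which goes
from some point $x$ to $f(x)$, and which is free once its end $f(x)$ is removed.
\end{lema}

\begin{proof}
By Lemma \ref{comp}, the component of $V\setminus\fix(f)$ that contains $z$ also
contains two points $y,f(y)$. Embed $\overline\D$ in this component by a map
$\phi$ such that $\phi(0)=z$ and $y,f(y)\in\phi(\overline\D)$. Let $r>0$ be the
least number for which $D=\phi(r\overline\D)$ is not free. The open sets $\inte D$
and $f(\inte D)$ are disjoint, so each misses the closure of the other. Thus
$$D\cap f(D)\subset\partial D\cap f(\partial D).$$
Choose $x\in\partial D$ with $f(x)\in\partial D$; note that $f(x)\neq x$. Join $x$
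to $z$ and $z$ to $f(x)$ by the images of two radii, and let $\tau$ be this arc
without $f(x)$. Since $\tau\cap\partial D=\{x\}$, we get
$\tau\cap f(\tau)\subset\{x\}\cap\{f(x)\}=\emptyset$.
\end{proof}

\subsection{Small translation arcs}

Let $f$ be admissible for a cycle of links, and let $O$ be the union of the orbits
of the points $z_i$. These orbits are infinite and pairwise disjoint, and they
accumulate only at the points $\alpha_i,\om_i$. So $O$ is closed and discrete in
$\D$.

\begin{prop}\label{small}
There are pairwise disjoint free half-open arcs $\tau_z\subset\D$, $z\in O$, such
that:
\begin{enumerate}
\item $\tau_z$ goes from a point $x_z$ (included) to $f(x_z)$ (excluded), and $z$
is an interior point of it;
\item $\diam\tau_z\to0$ as $z$ tends to $S^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate $O=\{w_1,w_2,\ldots\}$. By Lemma \ref{arc}, it is enough to find
pairwise disjoint open disks $V_m\ni w_m$ which are not free and whose diameters
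tend to $0$.

Choose inductively $y_m\in\D$ with $|y_m-w_m|<1/m$, so that the sets
$T_m=\{w_m,y_m,f(y_m)\}$ are pairwise disjoint. Only countably many points have to
be avoided at each step. As $f$ is continuous at the points $\alpha_i,\om_i$ and
fixes them, $\diam T_m\to0$.

To join the points of each $T_m$ by disjoint small arcs, we move these sets onto
disjoint circles. Pick $o\in\D$ on no line through two points of $\bigcup T_m$.
Let $S_m$ be the image of $S^1$ under the homothety with centre $o$ and ratio
$m/(m+1)$. For $t\in T_m$, let $t'$ be the point of $S_m$ on the ray from $o$
through $t$. The segments $[t,t']$ are pairwise disjoint. As $m\to\infty$, they
tend to $S^1$ and their lengths tend to $0$. Thicken them into disjoint disks with
diameters tending to $0$, and push $t$ to $t'$ in each disk. This defines a
homeomorphism $h$ of $\overline\D$ with $h(T_m)\subset S_m$ for all $m$.

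Let $J_m$ be a shortest arc of $S_m$ containing $h(T_m)$. The arcs
$h^{-1}(J_m)\supset T_m$ are pairwise disjoint and tend to $S^1$. Their diameters
tend to $0$, because $h$ and $h^{-1}$ are uniformly continuous. Thickening them
gives the disks $V_m$.
\end{proof}

\section{The index along a cycle of links}

Theorem \ref{main} will follow from the two propositions below. In both, $f$ is
admissible for a cycle of links $\LL=((\alpha_i,\om_i))_{i\in\Z/n\Z}$.

\begin{prop}\label{formula}
Suppose that $f$ has no simple closed curve of index $1$. Then there are arcs
$L_i$ from $\alpha_i$ to $\om_i$, contained in $\D\setminus\fix(f)$ apart from
their ends, such that:
\begin{enumerate}
\item no point of $\D$ lies on three of them;
\item every closed curve $c_0c_1\cdots c_{n-1}$ in $\D$, where $c_i$ is a path in
$L_i$, has index $i(\LL)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{ell}
If $\LL$ satisfies $(*)$, then $f$ has a simple closed curve of index $1$.
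\end{prop}

The second is proved by contradiction. So, {\bf until the end of Section
\ref{elliptic}, we assume that $f$ has no simple closed curve of index 1.}

\subsection{Paths along the orbits}

Take the arcs $\tau_z$ of Proposition \ref{small}. Split $\tau_z$ into the part
$u_z$ strictly before $z$ and the remaining part $v_z$, which starts at $z$. Then
$v_z$ leads from $z$ to $f(x_z)$, and $f(u_z)$ leads from $f(x_z)$ to $f(z)$. So
$$\gamma_z=v_z\cup f(u_z)$$
is the image of a path, defined on a half-open interval, from $z$ to $f(z)$. By
concatenation we get continuous maps $\Gamma_i:\R\to\D$ with
$\Gamma_i([k,k+1))=\gamma_{f^k(z_i)}$ for all $k\in\Z$. The arcs $\tau_z$ become
small and $f$ is continuous at $\alpha_i$ and $\om_i$. Therefore both $\Gamma_i$
and $f\circ\Gamma_i$ extend continuously to $[-\infty,+\infty]$, with ends
$\alpha_i$ and $\om_i$.

The sets $v_z$ are pairwise disjoint, and so are the sets $f(u_z)$. Hence
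\begin{equation}\label{triple}
\text{no point of $\D$ lies on three of the paths $\Gamma_i$.}
\end{equation}

For $z,w\in O$, write $z\to w$ if $f^m(\tau_z)\cap\tau_w\neq\emptyset$ for some
$m\geq1$. For example, $z\to f(z)$.

\begin{lema}\label{order}
There is no cycle $w_0\to w_1\to\cdots\to w_r=w_0$ with $r\geq1$. Moreover, if
$f(\gamma_z)$ meets $\gamma_w$, then $z\to w$.
\end{lema}

\begin{proof}
In a shortest cycle the points $w_0,\ldots,w_{r-1}$ are distinct. The
intersections that define its arrows persist when each $\tau_{w_k}$ is replaced by
a large enough compact subarc. These subarcs are free and pairwise disjoint, so
they can be thickened into free, pairwise disjoint open disks. Franks' lemma then
contradicts our assumption.

Next, $f(\gamma_z)=f(v_z)\cup f^2(u_z)$ and $\gamma_w=v_w\cup f(u_w)$. The set
$f(v_z)\cap f(u_w)$ is empty, even if $z=w$. If one of the three other
intersections is non-empty, then $f(\tau_z)$ or $f^2(\tau_z)$ meets $\tau_w$.
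\end{proof}

\begin{lema}\label{switch}
For all $i,j\in\Z/n\Z$ and $s,t\in\R$, at least one of the sets
$$\Gamma_i((-\infty,s])\cap f\big(\Gamma_j([t,+\infty))\big),\qquad
\Gamma_j((-\infty,t])\cap f\big(\Gamma_i([s,+\infty))\big)$$
is empty.
\end{lema}

\begin{proof}
Let $z=f^{\lfloor s\rfloor}(z_i)$ and $w=f^{\lfloor t\rfloor}(z_j)$. If the first
set is non-empty, Lemma \ref{order} gives $k,l\geq0$ with $f^k(w)\to f^{-l}(z)$,
and so a chain
$$w\to\cdots\to f^k(w)\to f^{-l}(z)\to\cdots\to z .$$
If the second set is non-empty, there is likewise a chain from $z$ to $w$. The two
chains together would form a cycle.
\end{proof}

For $i=j$ and $s=t$ the two sets coincide, so they are empty. Consequently
\begin{equation}\label{self}
f(\Gamma_i(t))\neq\Gamma_i(s)\quad\text{for all real } s\leq t .
\end{equation}
In particular, $\Gamma_i(\R)$ contains no fixed point.

\subsection{Comparing angles}

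Let $\lambda,\mu:[0,1]\to\overline\D$ be two paths with disjoint images. The
vector $\mu(t)-\lambda(s)$, with {\it tail} $\lambda(s)$ and {\it head} $\mu(t)$,
has a continuous argument on the square $[0,1]^2$. We denote by
$\langle\lambda,\mu\rangle$ the increase of this argument from $(0,0)$ to $(1,1)$.
It can be computed by moving first the tail and then the head, or in the opposite
order.

Given $s\in\R$, let $p=\Gamma_i(s)$. Let $\lambda_i^s$ be
$\Gamma_i|_{[-\infty,s]}$ run backwards, from $p$ to $\alpha_i$, and let $\mu_i^s$
be $f\circ\Gamma_i|_{[s,+\infty]}$, from $f(p)$ to $\om_i$. These paths are
disjoint by \eqref{self}, and we set
$$\theta_i(s)=\langle\lambda_i^s,\mu_i^s\rangle .$$
This is a determination of the angle from $f(p)-p$ to $d_i$, and it is continuous
in $s$. Indeed, by \eqref{self}, the vector $f(\Gamma_i(t))-\Gamma_i(s)$ has a
continuous argument $\Theta(s,t)$ on the triangle
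$-\infty\leq s\leq t\leq+\infty$ with its two corners $s=t=\pm\infty$ removed, and
$\theta_i(s)=\Theta(-\infty,+\infty)-\Theta(s,s)$.

\begin{lema}\label{angle}
Suppose that $\Gamma_i(s)=\Gamma_j(t)$ with $s,t\in\R$, and that either $i=j$ or
the links $(\alpha_i,\om_i)$ and $(\alpha_j,\om_j)$ cross. Then
$$\theta_j(t)-\theta_i(s)=\angle(d_i,d_j).$$
\end{lema}

\begin{proof}
Exchanging $(i,s)$ with $(j,t)$ changes the sign of both sides. So, by Lemma
\ref{switch}, we may assume that $\lambda_i^s$ and $\mu_j^t$ are disjoint (their
ends $\alpha_i$ and $\om_j$ are distinct). Put
$$\theta=\langle\lambda_i^s,\mu_j^t\rangle,\qquad d=\om_j-\alpha_i .$$

Compute $\theta_i(s)$ and $\theta$ by moving the tail first. This first stage is
the same for both. During the second stage the tail is at $\alpha_i\in S^1$ and
the head is in $\overline\D\setminus\{\alpha_i\}$. So in both computations the
vector stays in one and the same open half-plane, where it ends at $d_i$ and at
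$d$ respectively. Hence
$$\theta-\theta_i(s)=\angle(d_i,d).$$
Now compute $\theta$ and $\theta_j(t)$ by moving the head first, to $\om_j$. The
same reasoning gives
$$\theta_j(t)-\theta=\angle(d,d_j).$$
Finally, the chords $[\alpha_i,\om_i]$ and $[\alpha_j,\om_j]$ share a point
$q\in\D$. Thus $d=(q-\alpha_i)+(\om_j-q)$ is a combination of $d_i$ and $d_j$ with
positive coefficients, and $\angle(d_i,d)+\angle(d,d_j)=\angle(d_i,d_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
Let $L_i$ be any arc from $\alpha_i$ to $\om_i$ in the image of $\Gamma_i$. The
first assertion follows from \eqref{triple}.

By Lemma \ref{angle} with $i=j$, the number $\theta_i(s)$ depends only on the
point $\Gamma_i(s)$. The map $\Gamma_i:\R\to\D$ is proper, hence closed, so
$\theta_i$ can be regarded as a continuous function on $\Gamma_i(\R)$. Let $c_i$
go from $p_i$ to $p_{i+1}$. Along $c_i$, the argument of $f(p)-p$ increases by
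$\theta_i(p_i)-\theta_i(p_{i+1})$. By Lemma \ref{angle}, its total increase is
$$\sum_i\big(\theta_i(p_i)-\theta_{i-1}(p_i)\big)=\sum_i\angle(d_{i-1},d_i)
=2\pi\, i(\LL),$$
which is the second assertion.
\end{proof}

\subsection{The elliptic case}\label{elliptic}

We turn to the order $(*)$, called elliptic in \cite{x1}. The first lemma reduces
Proposition \ref{ell} to the case of three links.

\begin{lema}\label{splice}
Suppose that $\LL$ satisfies $(*)$ and $n\geq4$. Then the $n-1$ links
$$(\alpha_0,\om_1),\ (\alpha_2,\om_2),\ \ldots,\ (\alpha_{n-1},\om_{n-1})$$
satisfy $(*)$, and some homeomorphism admissible for them has no simple closed
curve of index $1$.
\end{lema}

\begin{proof}
Deleting the consecutive points $\alpha_1,\om_0$ from the list in $(*)$ gives the
first claim.

The paths $f\circ\Gamma_0$ and $\Gamma_1$ have alternating ends, so they meet. By
Lemma \ref{order}, $z\to w$ for some $z$ in the orbit of $z_0$ and some $w$ in the
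orbit of $z_1$. Take $x\in\tau_z$ and $m\geq1$ with $f^m(x)\in\tau_w$. The points
$f^k(x)$, $0<k<m$, are outside $\tau_z\cup\tau_w$, since neither $z\to z$ nor
$w\to w$. Thicken the subarc of $\tau_z$ between $z$ and $x$, and the subarc of
$\tau_w$ between $f^m(x)$ and $w$, into two disjoint free open disks that avoid
these points and $O\setminus\{z,w\}$. Let $(h_t)_{t\in[0,1]}$ be an isotopy from
the identity, compactly supported in the two disks, with $h_1(z)=x$ and
$h_1(f^m(x))=w$.

Put $g=f\circ h_1$. It agrees with $f$ near $S^1$ and on $O\setminus\{z,w\}$, and
$g^{m+1}(z)=f(w)$. So the $g$-orbit of $z$ goes from $\alpha_0$ to $\om_1$, and
$g$ is admissible for the new links. Since the disks are free, all the maps
$f\circ h_t$ have the same fixed points. Hence each closed curve has the same
index for $g$ as for $f$.
\end{proof}

The second lemma involves no dynamics.

\begin{lema}\label{triangle}
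Let $L_0,L_1,L_2$ be arcs in $\overline\D$ that meet $S^1$ exactly at their ends.
Suppose that the six ends are distinct and belong, in counterclockwise order, to
$L_1,L_0,L_2,L_1,L_0,L_2$. If $L_0\cap L_1\cap L_2=\emptyset$, then there is a
counterclockwise simple closed curve $c_0c_1c_2$ in $\D$ with $c_i\subset L_i$.
\end{lema}

\begin{proof}
The arc $L_1$ cuts $\overline\D$ into two closed topological disks, the
{\it halves}. For $i=0,2$, a {\it piece} of $L_i$ is the closure of a component of
$L_i\setminus(L_1\cup S^1)$. A piece is an arc in one half, and it meets the
boundary of that half exactly at its two ends. By hypothesis, $L_0$ and $L_2$ have
no common point on $L_1\cup S^1$.

We claim that some half $H$ contains pieces $\sigma_0$ of $L_0$ and $\sigma_2$ of
$L_2$ whose ends alternate on $\partial H$. To see this, identify each half with a
round disk and replace every piece by the chord with the same ends. For each
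$\varepsilon>0$ only finitely many pieces have diameter greater than
$\varepsilon$, so this turns $L_0$ and $L_2$ into continuous paths. Their ends
still alternate on $S^1$, so they meet. Their points on $L_1\cup S^1$ have not
changed, so they meet in the interior of a half. There, two chords with four
distinct ends intersect, and so these ends alternate. This proves the claim.

Orient $\partial H$ counterclockwise. Whichever half $H$ is, the interval
$H\cap S^1$ contains first an end $a_0$ of $L_0$ and then an end $a_2$ of $L_2$.
The positive arc of $\partial H$ from $a_2$ to $a_0$ therefore contains $L_1$, and
so it contains the four ends of $\sigma_0$ and $\sigma_2$. Since these alternate,
some end $a$ of $\sigma_0$ comes before some end $b$ of $\sigma_2$ on this arc.
Then $a\neq a_0$ and $b\neq a_2$, so both $a$ and $b$ lie on $L_1\cap\D$.

Let $c_1$ follow $L_1$ from $a$ to $b$. Let $c_2$ follow $\sigma_2$ from $b$ until
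it first meets $\sigma_0$, which happens in the interior of $H$. Let $c_0$ follow
$\sigma_0$ from there to $a$. These three arcs form a simple closed curve in
$H\cap\D$. It bounds a disk contained in $H$, and along $c_1$ it runs in the
positive direction of $\partial H$. So it is counterclockwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
Applying Lemma \ref{splice} repeatedly, we may assume that $n=3$. By $(*)$, the
points $\alpha_{i-1},\alpha_i,\om_{i-1},\om_i$ are in counterclockwise order, so
each angle $\angle(d_{i-1},d_i)$ lies in $(0,\pi)$. The sum of the three angles is
a multiple of $2\pi$, hence $i(\LL)=1$. The arcs of Proposition \ref{formula}
satisfy the hypotheses of Lemma \ref{triangle}. The counterclockwise simple closed
curve that we obtain has index $i(\LL)=1$, contrary to our assumption.
\end{proof}

\subsection{Proof of the Theorem}

Let $f$ and $P$ be as in Theorem \ref{main}. The lines $\Delta_{i-1}$ and
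$\Delta_i$ meet at a vertex of $P$, which is in $\D$. So the links of $P$ form a
cycle $\LL$, and $f$ is admissible for it. If $\varepsilon_i\in(0,\pi)$ is the
exterior angle of $P$ at that vertex, then
$\angle(d_{i-1},d_i)=\varepsilon_i-\pi\delta_i$. The exterior angles add up to
$2\pi$, so
$$i(\LL)=i(P).$$

\begin{proof}[Proof of the first assertion]
Suppose that $f$ has no fixed point. Then every closed curve has index $0$, and
Proposition \ref{formula} applies. Consecutive arcs $L_{i-1}$ and $L_i$ have
alternating ends, so they meet at some point $p_i\in\D$. Joining each $p_i$ to
$p_{i+1}$ along $L_i$ gives a closed curve of index $i(P)$. Hence $i(P)=0$.
\end{proof}

\begin{proof}[Proof of the second assertion]
If $i(P)=1$, then $P$ is on the same side of all the lines $\Delta_i$. Conjugation
by a reflection preserves the existence of a simple closed curve of index 1, so we
may assume that $P$ is on their left. By Proposition \ref{ell}, it suffices to
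find a subfamily of the links that satisfies $(*)$.

Let $I_i$ be the open counterclockwise interval of $S^1$ from $\alpha_i$ to
$\om_i$. It is the part of $S^1$ strictly to the right of $\Delta_i$. The polygon
$P$ is the intersection of the closed left half-planes and misses $S^1$, so the
intervals $I_i$ cover $S^1$. No two of them cover it, because the intersection of
two of these half-planes is an unbounded convex set containing $P$, which must
meet $S^1$.

Take a minimal subcover. It has $r\geq3$ members, and each of them contains a
point that lies in no other member. Relabel the members as $I_k$, $k\in\Z/r\Z$, so
that these points $\xi_k\in I_k$ are in counterclockwise order. Then
$I_k\subset(\xi_{k-1},\xi_{k+1})$. So $[\xi_{k-1},\xi_k]$ is covered by $I_{k-1}$
and $I_k$ alone, and along this interval we have
$$\xi_{k-1}\leq\alpha_k<\om_{k-1}\leq\xi_k .$$
Since all the ends are distinct, these $r$ links satisfy $(*)$.
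\end{proof}

\begin{obs}
The proof of the first assertion gives a fixed point for any homeomorphism that is
admissible for a cycle of links with $i(\LL)\neq0$. The links need not bound a
polygon, and non-consecutive links may share ends; such cycles are treated with
brick decompositions in \cite{x2}. On the other hand, under $(*)$ the proofs in
\cite{lc06,lc21,x1} reach the curve of index 1 by way of a closed chain of free
disks. That intermediate statement is not part of Theorem \ref{main}, and our
argument does not give it.
\end{obs}

\end{document}
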